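\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Sharp Bounds on the Acoustic Faraday Effect in Type-II Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction of ultrasound with vortices is treated for an arbitrary pinning potential, arbitrary vortex interactions, and any temperature. The acoustic Faraday effect splits exactly into a London term, fixed by the a.c.\ current, and a Magnus term, which obeys sharp bounds set by the bare Hall angle $\theta$. The Magnus rotation does not exceed $\tan\theta$ per neper of attenuation. Up to a small inertial correction, it does not exceed $(\pi/2)(\Delta c/c_t)\tan\theta$ per wavelength, where $\Delta c/c_t$ is the relative step of the sound velocity between relaxed and frozen vortices. The full range of rotation and circular dichroism is found. In a sample of any shape, the field-odd transmission amplitude is at most $\tan(\theta/2)$, apart from the London term.
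\end{abstract}
\maketitle

Ultrasound gives access to vortex dynamics in the bulk of a type-II superconductor \cite{SN,P}. Dom\'{\i}nguez {\it et al.} \cite{DB} predicted that vortices rotate the polarization of a shear wave travelling along the field, which is the {\em acoustic Faraday effect}. Sonin \cite{S} gave the theory a Galilean-invariant form that conserves momentum. He concluded that at long wavelengths the rotation is proportional to the Magnus force in every regime of flux flow, so that only clean superconductors are promising. Later studies treated the electric fields that accompany the wave \cite{F,L}.

However, these theories describe the vortices by a single displacement field obeying a linear equation, with phenomenological coefficients for pinning and thermal activation. They cannot tell whether a real pinning landscape, vortex melting, or a well-chosen sample geometry could produce a larger effect. The present work answers this question for the full thermal dynamics of interacting vortices. It derives an exact identity for the Faraday effect and three bounds, Eqs.~(\ref{ratio}), (\ref{stadium}), and (\ref{half}), whose constants cannot be improved. The theory of Ref.~\cite{S} is recovered as the case of a quadratic energy. Its low-temperature estimate turns out not to be general, and its conclusion on the Magnus force needs a qualification for pinned vortices.

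We use the following description. The vector $u$ collects the ion displacements. The vector $q$ collects the positions of all vortex elements (pancakes or line segments), {\em measured with respect to the deformed crystal}. The number of variables is finite but arbitrary, and no bound below depends on it. A dot denotes summation over components and integration over the sample, without complex conjugation.

In a moving crystal the London energy is
\begin{equation}
\frac{1}{8\pi}\int\left[(\nabla\times\vec A)^2+\frac{1}{\lambda^2}\left(\vec A+\frac{m_ec}{e}\dot{\vec u}-\vec A_v\right)^2\right]dV ,
\end{equation}
where $\vec A_v$ is proportional to the phase gradient. We minimize over $\vec A$ and expand in $\dot u$. The linear term is $-P\cdot\dot u$, where $P=(m_e/e)j$ is the momentum carried by the current $j$ of the given vortex configuration. The quadratic term only corrects the symmetric mass matrix $M$ of the crystal. The Lagrangian is therefore
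\begin{equation}
{\cal L}=\tfrac12\dot u\cdot M\dot u+P(q,u)\cdot\dot u-U(q,u). \label{lag}
\end{equation}
The energy $U$ contains the elasticity of the crystal, the vortex interactions, the pinning, and any dependence of these on strain. We assume only that $U$ and $P$ are smooth and that the vortices are confined.

The vortices also feel the force $-(\Gamma+\Gamma')\dot q$ and thermal noise. The viscous matrix $\Gamma(q)$ is real, symmetric, and positive definite, and the Magnus matrix $\Gamma'(q)$ is real and antisymmetric. The probability density $W(q,t)$ obeys the Fokker--Planck equation
\begin{equation}
\frac{\partial W}{\partial t}=\partial\cdot\left[(\Gamma+\Gamma')^{-1}(W\partial H+T\partial W)\right],\qquad H=U-P\cdot\dot u , \label{fp}
\end{equation}
with $\partial=\partial/\partial q$. The {\em bare Hall angle} $\theta<\pi/2$ is the smallest angle for which
\begin{equation}
|x\cdot\Gamma'y|\le\tan\theta\,(x^*\cdot\Gamma x)^{1/2}(y^*\cdot\Gamma y)^{1/2} \label{hall}
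\end{equation}
at all $q$ and for all vectors $x,y$. For the usual force $-\eta\dot q+\eta'\hat z\times\dot q$ one has $\tan\theta=|\eta'|/\eta$. This is the Hall angle of free flux flow, or its largest local value in an inhomogeneous sample.

The ions obey the Lagrange equation of (\ref{lag}), averaged with $W$. The viscous and Magnus forces do no virtual work at fixed $q$. Their reaction on the ions, including the anti-Magnus force of Ref.~\cite{S}, is thus taken into account automatically.

We linearize in the sound amplitude, {\em but not in $q$}:
\begin{equation}
U=U_0(q)-F(q)\cdot u+\tfrac12u\cdot K(q)u,\qquad P=P_0(q)+P_1(q)u .
\end{equation}
Angular brackets will denote averages with $W_0\propto e^{-U_0/T}$. A displacement $u=be^{-i\omega t}$, with $\omega>0$ and any complex pattern $b$, gives
\begin{equation}
H=U_0-O_be^{-i\omega t},\qquad O_b=(F-i\omega P_0)\cdot b .
\end{equation}
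Write $W=W_0(1+\delta_be^{-i\omega t})$, and write the probability flux as $-i\omega W_0x_b(q)e^{-i\omega t}$. Equation (\ref{fp}) is then equivalent to
\begin{equation}
\partial O_b=T\partial\delta_b-i\omega(\Gamma+\Gamma')x_b,\qquad \langle g\,\delta_b\rangle=\langle\partial g\cdot x_b\rangle , \label{lin}
\end{equation}
where the second relation, valid for any function $g(q)$, expresses continuity. The ion equation takes the form $Db=$ (external force), with
\begin{equation}
a\cdot Db=a\cdot(\langle K\rangle-\omega^2M)b-i\omega\,a\cdot\langle P_1-P_1^{\rm T}\rangle b-\langle a\cdot(F+i\omega P_0)\,\delta_b\rangle \label{dyn}
\end{equation}
for any second pattern $a$.

Put $g=O_a$ in Eq.~(\ref{lin}), and use the first relation for the pattern $a$ and the second for $g=\delta_a$. This gives
\begin{equation}
\langle O_a\delta_b\rangle=T\langle\delta_a\delta_b\rangle-i\omega\langle x_b\cdot(\Gamma+\Gamma')x_a\rangle . \label{sym}
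\end{equation}
Only the term with $\Gamma'$ is not symmetric in $a$ and $b$. The last vertex in Eq.~(\ref{dyn}) equals $O_a+2i\omega\,a\cdot P_0$. Also, $\langle P_0\delta_b\rangle+\langle P_1\rangle b=(m_e/e)j_b$, where $j_b$ is the mean a.c.\ current. Antisymmetrizing Eq.~(\ref{dyn}) therefore yields the exact identity
\begin{gather}
a\cdot Db-b\cdot Da=-2i\omega\frac{m_e}{e}(a\cdot j_b-b\cdot j_a)+R_{ab}, \label{id}\\
R_{ab}=\langle O_b\delta_a\rangle-\langle O_a\delta_b\rangle=-2i\omega\langle x_a\cdot\Gamma'x_b\rangle . \label{R}
\end{gather}
We call the two terms of Eq.~(\ref{id}) the London term and the Magnus term. The current induced directly by $\dot u$ is a symmetric response and cancels, so $j_b$ may be taken as the total current.

The same steps with $g=O_b^*$ give the dissipation. Since $x_b\cdot\Gamma'x_b^*$ is imaginary,
\begin{equation}
d_b\equiv-{\rm Im}\,b^*\cdot Db=\omega\langle x_b^*\cdot\Gamma x_b\rangle .
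\end{equation}
Equation (\ref{hall}) and the Schwarz inequality now show that
\begin{equation}
|R_{ab}|\le2\tan\theta\,\sqrt{d_ad_b}. \label{key}
\end{equation}
The potential and the temperature have dropped out. The result holds equally for a vortex lattice, a liquid, or thermally activated motion.

Consider first shear waves along $\vec B\parallel\hat z$. Let the sample be statistically uniform, with an inversion center and an axis of at least threefold symmetry along $\hat z$. Take $b\propto(\hat x+i\hat y)e^{ikz}$, normalized to $b^*\cdot b=1$, and $a=b^*$. Then $b^*\cdot Db=D_+$ and $b\cdot Db^*=D_-$, where
\begin{equation}
D_\pm=\rho(c_t^2k^2-\omega^2)+\Sigma_\pm
\end{equation}
refer to the two circular polarizations. Here $\rho$ is the density and $c_t$ the bare sound velocity. To first order in the small ratio $\Sigma_\pm/\rho\omega^2$, the wave numbers are $k_\pm=k-\Sigma_\pm/2\rho c_t^2k$ with $k=\omega/c_t$. Define
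\begin{equation}
\Phi=\frac{k_+-k_-}{2}=-\frac{\Sigma_+-\Sigma_-}{4\rho c_t^2k},\qquad \alpha_\pm={\rm Im}\,k_\pm .
\end{equation}
The real part of $\Phi$ is the rotation per unit length, and the imaginary part is the circular dichroism.

Write the mean a.c.\ field as $\vec h=g_\pm B\,\partial\vec u/\partial z$, so that $g_\pm=1$ for flux frozen into the crystal. Amp\`ere's law gives $\vec j=\pm i(cBk^2/4\pi)g_\pm\vec u$. Equations (\ref{id}) and (\ref{key}) then yield the first bound,
\begin{equation}
|\Phi-\Phi_L|\le\tan\theta\,\sqrt{\alpha_+\alpha_-},\qquad
\Phi_L=-\frac{m_ecB\omega^2}{4\pi e\rho c_t^3}\,\frac{g_++g_-}{2}. \label{ratio}
\end{equation}
Thus the Magnus rotation accumulated over one attenuation length is at most $\tan\theta$.

The theory of Ref.~\cite{S} corresponds to a vortex energy $\frac12\kappa_0|u+q|^2+\frac12\alpha_P|q|^2$ and to $P=-\beta\,\hat z\times(u+q)$. Here $\alpha_P$ is the pinning coefficient, and
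\begin{equation}
\kappa_0=C_{44}(k)k^2,\qquad \beta=\frac{m_ecBk^2}{4\pi e(1+\lambda^2k^2)},
\end{equation}
with $C_{44}$ the tilt modulus. In this harmonic model $x_b$ does not depend on $q$. With $\eta$ and $\eta'$ taken per unit volume, one finds
\begin{equation}
\Sigma_\pm=\kappa_0\pm2\beta\omega-\frac{(\kappa_0\pm\beta\omega)^2}{\kappa_0+\alpha_P-i\omega\eta\pm\omega\eta'} . \label{harm}
\end{equation}
Setting $\Sigma_\pm=(en_sB/c)\,\omega\,(if_\parallel\pm f_\perp)$ reproduces the force parameters of Ref.~\cite{S}, apart from a misprint in the last term of $f_\parallel$ in the preprint. Since $x_a$ and $x_b$ are now plane waves of opposite circular polarization, Eq.~(\ref{key}) is an equality. The bound (\ref{ratio}) is therefore attained at every $\alpha_P$.

Next we ask how large the rotation can be if any attenuation is acceptable. On functions of $q$ with zero mean, introduce a scalar product and a real operator ${\cal R}$ by
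\begin{equation}
(g,g')=\frac{\langle g^*g'\rangle}{T},\qquad (g,{\cal R}g')=\frac1\omega\langle\partial g^*\cdot(\Gamma+\Gamma')^{-1}\partial g'\rangle .
\end{equation}
From now on the means of $O_b$, $F$, and $P_0$ are subtracted. With $x=(\Gamma+\Gamma')^{-1}\partial g$ one has $\omega(g,{\cal R}g)=\langle x\cdot(\Gamma+\Gamma')x^*\rangle$. By Eq.~(\ref{hall}) this number lies in the sector $|\arg|\le\theta$. Equivalently,
\begin{equation}
Q_\pm(g)\equiv\pm{\rm Im}\left[e^{\pm i\theta}(g,{\cal R}g)\right]\ge0 . \label{Q}
\end{equation}
This is the sector condition familiar from the theory of Markov processes \cite{V}. It ensures that $1\pm i{\cal R}$ are invertible. With $G=(1+i{\cal R})^{-1}$, the unique solution of Eq.~(\ref{lin}) is $T\delta_b=(1-G)O_b$. Hence
\begin{equation}
R_{ab}={\cal A}(O_a,O_b),\qquad {\cal A}(g,g')=(g^*,Gg')-(g'^*,Gg).
\end{equation}

We shall prove that for every function $f$ and every angle $\varphi$
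\begin{equation}
{\rm Re}\left[e^{-i\varphi}{\cal A}(f^*,f)\right]\le\tfrac12\tan\theta\,(1+|\sin\varphi|)\,\|f\|^2 . \label{op}
\end{equation}
The viscous and Magnus parts of ${\cal R}$ do not commute in general, so it is not enough to examine eigenvalues. For $\theta=0$ the form ${\cal A}$ vanishes, so let $\theta>0$. Put $f_0=(1+{\cal R}^2)^{-1}f$, $f_1={\cal R}f_0$, and $f_2={\cal R}f_1$. Then $f=f_0+f_2$ and $(1\pm i{\cal R})^{-1}f=f_0\mp if_1$. Because ${\cal R}$ is real,
\begin{equation}
{\cal A}(f^*,f)=(f,f_0-if_1)-(f,f_0+if_1)^*=2\,{\rm Im}(f,f_1)+2i\,{\rm Im}(f,f_0). \label{A}
\end{equation}

Take $s>0$, $\zeta=se^{i\theta}$, and $0\le\gamma_\pm\le1$. Expanding the forms (\ref{Q}) gives
\begin{multline}
0\le Q_\pm(f_1-\gamma_\pm\zeta^{\pm1}f_0)+(1-\gamma_\pm^2)s^{\pm2}Q_\pm(f_0)\\
=\pm{\rm Im}\left\{e^{\pm i\theta}\left[(f_1,f_2)+s^{\pm2}(f_0,f_1)\right]\right\}
-\gamma_\pm s^{\pm1}\left[\sin2\theta\,\|f_1\|^2\pm{\rm Im}(f_0,f_2)\right].
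\end{multline}
Divide the upper inequality by $s$, multiply the lower one by $s$, and add. The coefficient of $(f_0,f_1)$ is $\zeta-\zeta^{-1}$, and that of $(f_1,f_2)$ is $-(\zeta-\zeta^{-1})^*$. Using also ${\rm Im}(f_0,f_2)=-{\rm Im}(f,f_0)$, we obtain
\begin{equation}
(\gamma_--\gamma_+)\,{\rm Im}(f,f_0)\le{\rm Im}\left[(\zeta-\zeta^{-1})(f,f_1)\right]-(\gamma_++\gamma_-)\sin2\theta\,\|f_1\|^2 . \label{mid}
\end{equation}
Now choose
\begin{equation}
\ell=\frac{2}{1+|\sin\varphi|},\qquad \gamma_\pm=\frac\ell2(1\mp\sin\varphi),\qquad s-\frac1s=-\ell\cos\varphi\cos\theta .
\end{equation}
For these values
\begin{equation}
|\zeta-\zeta^{-1}+\ell\cos\varphi|^2=(\ell^2\cos^2\varphi+4)\sin^2\theta=4\ell\sin^2\theta .
\end{equation}
Add $\ell\cos\varphi\,{\rm Im}(f,f_1)$ to both sides of Eq.~(\ref{mid}), apply the Schwarz inequality, and maximize over $\|f_1\|$:
\begin{align}
\ell\left[\cos\varphi\,{\rm Im}(f,f_1)+\sin\varphi\,{\rm Im}(f,f_0)\right]
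&\le2\sqrt\ell\,\sin\theta\,\|f\|\,\|f_1\|-\ell\sin2\theta\,\|f_1\|^2\nonumber\\
&\le\tfrac12\tan\theta\,\|f\|^2 .
\end{align}
Together with Eq.~(\ref{A}), this proves Eq.~(\ref{op}).

In particular, $|{\cal A}(f^*,f)|\le\tan\theta\,\|f\|^2$. The polarization identity then gives $|{\cal A}(g,g')|\le2\tan\theta\,\|g\|\,\|g'\|$. For the shear wave we put
\begin{equation}
f=F\cdot b,\qquad \kappa=\|f\|^2,\qquad \epsilon=\omega\|P_0\cdot b\|/\|f\| .
\end{equation}
The vertices $O_b$ and $O_a$ differ from $f$ and $f^*$ by $\epsilon\|f\|$ in norm. So $R_{ab}$ differs from ${\cal A}(f^*,f)$ by at most $2(2\epsilon+\epsilon^2)\kappa\tan\theta$. This gives the second bound: for all $\varphi$,
\begin{equation}
{\rm Re}\left[e^{-i\varphi}(\Phi-\Phi_L)\right]\le\Phi_m\left(1+|\sin\varphi|+8\epsilon+4\epsilon^2\right),\qquad
\Phi_m=\frac k4\,\frac{\Delta c}{c_t}\tan\theta , \label{stadium}
\end{equation}
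where $\Delta c/c_t=\kappa/2\rho c_t^2k^2$.

Both parameters have a simple meaning. At fixed $k$, $G$ changes from 0 to 1 as $\omega$ goes from 0 to $\infty$. Hence $\Delta c$ is the step in sound velocity between fully relaxed and frozen vortices. In the harmonic model $\kappa=\kappa_0^2/(\kappa_0+\alpha_P)$. There also $\epsilon=|\beta|\omega/\kappa_0\le\omega/\omega_c$, with $\omega_c=|e|B/m_ec$. This ratio is $10^{-4}$ at 3 MHz and 1 T.

When $\epsilon$ is neglected, Eq.~(\ref{stadium}) says that $\Phi-\Phi_L$ lies within the distance $\Phi_m$ of the segment joining $-i\Phi_m$ and $i\Phi_m$. The Magnus rotation is thus at most $\Phi_m$, and the Magnus dichroism is at most $2\Phi_m$. For example, $\rho=6.5$ g/cm$^3$, $c_t=2$ km/s, $B=10$ T, and $\kappa=B^2k^2/4\pi$ allow at most $2.4\times10^{-3}\tan\theta$ rad per wavelength.

This region is the exact range of the effect. For $\beta=\alpha_P=0$ and $\eta'>0$, Eq.~(\ref{harm}) gives
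\begin{equation}
\Phi=-\frac{4\Phi_m\cos\theta}{y-y^{-1}-2i\cos\theta},\qquad y=\frac{\kappa_0}{\omega\sqrt{\eta^2+\eta'^2}} .
\end{equation}
As $y$ varies, $\Phi$ runs around a circle of radius $\Phi_m$ centered at $-i\Phi_m$. The rotation is extremal at $y-y^{-1}=\pm2\cos\theta$. The opposite sign of $\eta'$ gives the circle centered at $i\Phi_m$. Independent vortex subsystems add their values of $\Sigma_\pm$ and $\kappa$, and so fill the convex hull of the two circles, which is precisely our region. At given $\theta$, $k$, and $\Delta c$, no pinning landscape and no vortex phase can exceed the optimum of free flux flow.

We turn to a finite sample of any shape and symmetry, coupled to acoustic channels such as transducers or modes of buffer rods. No expansion in $\Sigma$ is needed here. Channel $n$ is described by a real vector $\xi_n$, and its reactive part is included in $M$ and $K$. An incident wave of amplitude $w_n$ and power $|w_n|^2/2$ exerts the force $\xi_n(2w_n-\xi_n\cdot\dot u)$. The outgoing amplitude is $\xi_n\cdot\dot u-w_n$. For unit incidence in channel $l$, the displacement $u_l$ and the scattering matrix obey
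\begin{equation}
\Big(D-i\omega\sum_n\xi_n\xi_n^{\rm T}\Big)u_l=2\xi_l,\qquad S_{nl}=-i\omega\,\xi_n\cdot u_l-\delta_{nl}.
\end{equation}
Multiplying the first equation by $u_n$ and by $u_l^*$ gives, respectively,
\begin{equation}
S_{12}-S_{21}=\frac{i\omega}{2}(u_1\cdot Du_2-u_2\cdot Du_1),\qquad
A_l\equiv1-\sum_n|S_{nl}|^2=\omega\,d_{u_l}.
\end{equation}
Equations (\ref{id}) and (\ref{key}) become
\begin{equation}
|S_{12}-S_{21}-\Lambda|\le\tan\theta\sqrt{A_1A_2},\qquad \Lambda=\omega^2\frac{m_e}{e}(u_1\cdot j_2-u_2\cdot j_1). \label{smat}
\end{equation}
Any additional reciprocal damping only adds to $A_l$ and preserves this inequality.

By the Onsager relation $S_{21}(B)=S_{12}(-B)$, the quantity $\sigma=|S_{12}-S_{21}|/2$ is the field-odd amplitude measured in a Faraday experiment. We have
\begin{equation}
\sqrt{A_1A_2}\le1-\tfrac12\left(|S_{12}|^2+|S_{21}|^2\right)\le1-\sigma^2 ,
\end{equation}
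and so $2\sigma-(1-\sigma^2)\tan\theta\le|\Lambda|$. The left side vanishes at $\sigma=\tan(\theta/2)$ and has slope at least 2. This gives the third bound,
\begin{equation}
\sigma\le\tan(\theta/2)+|\Lambda|/2 . \label{half}
\end{equation}

To see that it is sharp, take the harmonic model with $\beta=0$. Couple one standing wave of a plate to two channels, polarized along $\hat x$ and $\hat y$, with equal strength $\xi$. The circular components are reflected with amplitudes
\begin{equation}
S_\pm=\frac{\xi^2-Z_\pm}{\xi^2+Z_\pm},\qquad Z_\pm=\frac{iD_\pm}{\omega},
\end{equation}
and $\sigma=|S_+-S_-|/2$. Equality in Eq.~(\ref{key}) reads $|Z_+-Z_-|^2=4\tan^2\theta\,{\rm Re}Z_+\,{\rm Re}Z_-$, which is equivalent to
\begin{equation}
|S_+-S_-|^2=\tan^2\theta\,(1-|S_+|^2)(1-|S_-|^2).
\end{equation}
Tune the resonance, by adding a real constant to $D_\pm$, until $Z_+$ and $Z_-$ have opposite phases. Then choose $\xi^4=Z_+Z_-$. This makes $S_+=-S_-$, and hence $\sigma=\tan(\theta/2)$. If vortices dominate the losses, a matched resonator thus reaches the limit at any strength of elastic pinning.

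Relations between nonreciprocity and loss have a long history for linear systems. They go back to the work of Mason \cite{M} on networks and of Wick \cite{W} on Hall gyrators. Tamagnone {\it et al.} \cite{T} derived them for electromagnetic devices of arbitrary geometry. For a quadratic energy and $P=0$, Eqs.~(\ref{ratio}), (\ref{smat}), and (\ref{half}) are acoustic counterparts of those results. Kern and Milton \cite{KM} bounded the effective Hall mobility and Verdet constant of composites in weak fields, in the quasistatic regime and without optical loss. What is added here is the validity for anharmonic, thermally fluctuating vortex matter and the exact separation of the London term. The absolute bound (\ref{stadium}), which holds at any frequency and Hall angle, is to my knowledge new as well.

Our results modify two conclusions of Ref.~\cite{S}. The first concerns activated flux flow. There the rotation is proportional to $\sigma_H/\sigma_O^2$, where $\sigma_O$ and $\sigma_H$ are the Ohmic and Hall conductivities. If only $\sigma_O$ is activated, with a barrier $U_p$, the rotation falls as $e^{-2U_p/T}$. Equation (\ref{ratio}) allows it to fall only as fast as the attenuation, that is, as $e^{-U_p/T}$. Pinning need not leave $\sigma_H$ unchanged \cite{KV}, and the following example realizes the slower law within the same local, low-frequency approximation.

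Let independent straight vortices, with bare mobility $\mu=(\Gamma+\Gamma')^{-1}$, move in a periodic array of circular wells. The wells have depth $U_p$ and cover a fraction $\nu\ll1$ of the plane. Put $p=e^{U_p/T}$ inside the wells and $p=1$ outside. Under a weak force $\vec X$ the stationary flux is proportional to $p\mu\nabla\psi$ and has no divergence, with $\psi-\vec X\cdot\vec r$ periodic. For any $\psi'$ with $\psi'-\vec X'\cdot\vec r$ periodic, the effective mobility therefore satisfies
\begin{equation}
\overline p\;\vec X'\cdot\mu_{\rm eff}\vec X=\overline{p\,\nabla\psi'\cdot\mu\nabla\psi},
\end{equation}
where the bar is a cell average. Choose $\psi'$ constant in each well and equal to $\vec X'\cdot\vec r$ beyond twice its radius. Then $p$ drops out on the right, and $\overline{|\nabla\psi'-\vec X'|^2}=O(\nu)X'^2$. By the Schwarz inequality, the right side is
\begin{equation}
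\vec X'\cdot\mu\vec X+O(\sqrt\nu)\,|\mu|\,X'\Big(\overline{|\nabla\psi|^2}\Big)^{1/2}.
\end{equation}
For $\vec X'=\vec X$ the left side equals $\mu_{xx}\overline{p|\nabla\psi|^2}\ge\mu_{xx}\overline{|\nabla\psi|^2}$, which shows that the last factor is $O(X)$. Thus, at fixed $\theta$ and uniformly in $U_p/T$,
\begin{equation}
\mu_{\rm eff}=\frac{\mu\,[1+O(\sqrt\nu)]}{1-\nu+\nu e^{U_p/T}} .
\end{equation}
Both conductivities acquire the same activation factor. The bound (\ref{ratio}) is saturated as $\nu\to0$, and the rotation exceeds the estimate with fixed $\sigma_H$ by this exponentially large factor.

The second modification concerns the London term. It is contained in the general formula of Ref.~\cite{S} for the harmonic model, but is discarded there for $\lambda k\ll1$. It has the same origin as the acoustic Stewart--Tolman effect \cite{F}. Equation (\ref{ratio}) shows that its form is independent of the pinning model. For frozen flux, with $\kappa=B^2k^2/4\pi$ in $\Phi_m$,
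\begin{equation}
\frac{|\Phi_L|}{\Phi_m}=\frac{8\omega}{\omega_c\tan\theta}.
\end{equation}
For $\tan\theta=10^{-3}$ and $B=1$ T, the London term therefore exceeds the largest possible Magnus rotation already above about 4 MHz.

For elastically pinned vortices the London term dominates at long wavelengths even in a clean sample. In Eq.~(\ref{harm}) it contributes $4\beta\omega\propto k^2$ to $\Sigma_+-\Sigma_-$, while the Magnus force contributes $2\omega\eta'\kappa_0^2/\alpha_P^2\propto k^4$. The limiting effect corresponds to a Hall viscosity of magnitude $m_ecB/2\pi|e|$, or $9\times10^{-5}$ Pa\,s at 10 T. For comparison, a Hall viscosity of $3\times10^{-5}$ Pa\,s has been measured by the acoustic Faraday effect in $\alpha$-RuCl$_3$ \cite{Sh}.

The derivation assumes a response linear in the sound amplitude and classical vortices without mass or memory. It leaves out nonreciprocity of the host crystal itself, for instance that due to magnetic ions. Within these assumptions, Eqs.~(\ref{id}), (\ref{key}), (\ref{op}), and (\ref{half}) involve no approximation.

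In summary, the acoustic Faraday effect in the mixed state is the sum of a London term and a Magnus term for any pinning, vortex phase, and geometry. The bare Hall angle limits the Magnus term per attenuation length, per wavelength, and in transmission, and each limit can be reached. Once the London term is subtracted, a measurement of rotation, dichroism, and attenuation gives a lower bound on the bare Hall angle that does not depend on any model of pinning.

\end{document}
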